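\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thrm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Maximal ideals and isomorphisms\\ of finitary incidence algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A locally finite poset is determined by its incidence algebra over a
field~\cite{sta, d-s-r}. Khripchenko and Novikov~\cite{k-n} attached an algebra $FI(P)$ to
every poset $P$ and showed that it determines $P$ as well. Their proof constructs inverses
in $FI(P)$ by induction, checks that these are finitary, uses them to diagonalize
idempotents, and then classifies the primitive idempotents up to conjugacy.

In this note we give a proof which needs none of these steps. The points of $P$ turn out
to be the maximal ideals $M$ for which $\alpha M\beta=0$ does not imply $\alpha\beta=0$,
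and the order can be read from the complements of these ideals. Each of the two facts
follows by looking at a single coefficient of a product. No result of~\cite{k-n} is
assumed.

\section{Definition of the algebra $FI(P)$}\label{sec-1}

Fix a field $K$, and let $P$ be any poset. A {\it series} is a function
$\alpha:P\times P\to K$ such that $\alpha(x,y)=0$ unless $x\le y$. As in~\cite{k-n}, it is
{\it finitary} if every segment of $P$ contains only finitely many pairs $u<v$ with
$\alpha(u,v)\ne 0$. The finitary series form a vector space $FI(P)$, and they are
multiplied by convolution:
$$
(\alpha\beta)(u,v)=\sum_{u\le x\le v}\alpha(u,x)\beta(x,v).
$$
The first statement, which comes from~\cite{k-n}, only says that this definition makes
sense. We verify it for completeness.

\begin{thrm}\label{thrm-1}
Convolution makes $FI(P)$ an associative algebra.
\end{thrm}

{\bf Proof.} Take $\alpha,\beta,\gamma\in FI(P)$ and a segment $S$. Regard their
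restrictions to $S\times S$ as matrices. For some finite $F\subseteq S$, all their nonzero
off-diagonal entries lie in $F\times F$. The matrices of this shape form the associative
algebra ${\rm Mat}_F(K)\times K^{S\setminus F}$, and on $S\times S$ convolution is the
matrix product. So on $S\times S$ the product $\alpha\beta$ is defined and has finitely
many nonzero off-diagonal entries, and $(\alpha\beta)\gamma=\alpha(\beta\gamma)$ there.
Since $S$ is arbitrary, the theorem follows. $\blacksquare$

\medskip

For $x\le y$ let $[x,y]$ be the series equal to 1 at $(x,y)$ and to 0 elsewhere, and put
$\delta_x=[x,x]$. These series are finitary and obey the usual rules for matrix units:
\begin{equation}\label{eq-1}
(\alpha\,[x,y]\,\beta)(u,v)=\alpha(u,x)\beta(y,v),
\end{equation}
\begin{equation}\label{eq-2}
\delta_x\mu\delta_y=\begin{cases}
\mu(x,y)[x,y], & \mbox{if $x\le y$},\\
0, & \mbox{otherwise}.
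\end{cases}
\end{equation}

\section{Properties of maximal ideals}\label{sec-2}

By an ideal we mean a two-sided ring ideal. For $x\in P$ the map $\mu\mapsto\mu(x,x)$ is a
homomorphism of $FI(P)$ onto $K$, so its kernel
$$
M_x=\{\mu\in FI(P)\mid \mu(x,x)=0\}
$$
is a maximal ideal. Different points give different ideals, because
$\delta_y\in M_x\setminus M_y$ for $x\ne y$.

Representing points by the ideals $M_x$ is an old idea; see~\cite{d-s-r} and the
discussion in~\cite{sor}. For a finite poset there are no other maximal ideals. For an
infinite one there always are.

\medskip

{\bf Example.} Let $P$ be infinite. The finitary series with finitely many nonzero
diagonal values form a proper ideal. As $FI(P)$ has an identity, this ideal lies in a
maximal one. The latter contains every $\delta_x$ and so differs from every $M_x$.

\medskip

The $M_x$ are singled out as follows.

\begin{lem}\label{lem-1}
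A maximal ideal $M$ of $FI(P)$ is one of the $M_x$ iff there are
$\alpha,\beta\in FI(P)$ with
\begin{equation}\label{eq-3}
\alpha M\beta=0,\qquad \alpha\beta\ne 0.
\end{equation}
\end{lem}

{\bf Proof.} \emph{Necessity.} For $M=M_x$ take $\alpha=\beta=\delta_x$ and
use~\eqref{eq-2}.

\emph{Sufficiency.} Since $\alpha\beta\ne 0$, some summand $\alpha(u,x)\beta(x,v)$ of the
convolution is nonzero. Then $\alpha\delta_x\beta\ne 0$ by~\eqref{eq-1}. For $\mu\in M$ we
have $\delta_x\mu\delta_x\in M$, so~\eqref{eq-3} and~\eqref{eq-2} give
$$
0=\alpha(\delta_x\mu\delta_x)\beta=\mu(x,x)\,\alpha\delta_x\beta .
$$
Hence $\mu(x,x)=0$. Thus $M\subseteq M_x$, and $M=M_x$ by maximality. $\blacksquare$

\medskip

Sorkin~\cite{sor} remarks that the known reconstruction from maximal ideals yields
directly only the covering relation, which is empty in a dense order. We get the whole
order by passing to complements. The next lemma is the familiar test
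$\delta_xFI(P)\delta_y\ne 0$ (cf.~\cite{sta, k-n}), restated so that no idempotents have
to be chosen.

\begin{lem}\label{lem-2}
Let $x,y\in P$. Then $x\le y$ iff $\alpha\,FI(P)\,\beta\ne 0$ for all
$\alpha\in FI(P)\setminus M_x$ and $\beta\in FI(P)\setminus M_y$.
\end{lem}

{\bf Proof.} \emph{Necessity.} By~\eqref{eq-1}, the value of $\alpha\,[x,y]\,\beta$ at
$(x,y)$ is $\alpha(x,x)\beta(y,y)\ne 0$.

\emph{Sufficiency.} Take $\alpha=\delta_x$, $\beta=\delta_y$ and use~\eqref{eq-2}.
$\blacksquare$

\section{The isomorphism problem}\label{sec-3}

The theorem below is Theorem~5 of~\cite{k-n}; Khripchenko~\cite{khr} later extended it to
quasiordered sets, which we do not consider. Another approach is due to Sorkin~\cite{sor},
who classified all the ideals of the incidence algebra of a finite poset and identified
the points with the maximal indecomposable ones. His result has been generalized to
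$FI(P)$; see~\cite{d-h-r, dug} (for this generalization we rely on the
announcement~\cite{dug}). Here the two lemmas are all that is required, and the
isomorphism need not be $K$-linear.

\begin{thrm}\label{thrm-2}
If $P$ and $Q$ are any posets whose rings $FI(P)$ and $FI(Q)$ are isomorphic, then
$P\cong Q$.
\end{thrm}

{\bf Proof.} A ring isomorphism $\Phi:FI(P)\to FI(Q)$ and its inverse preserve both the
maximality of an ideal and the condition~\eqref{eq-3}. By Lemma~\ref{lem-1}, the rule
$\Phi(M_x)=M_{\varphi(x)}$ therefore defines a bijection $\varphi:P\to Q$. The condition
in Lemma~\ref{lem-2} holds for $M_x,M_y$ exactly when it holds for their images under
$\Phi$. Hence $x\le y\Longleftrightarrow\varphi(x)\le\varphi(y)$. $\blacksquare$

\medskip

The same argument applies to subalgebras, with or without an identity, and to maps that
preserve only the multiplication.

\begin{cor}\label{cor-1}
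Let $A\subseteq FI(P)$ and $B\subseteq FI(Q)$ be subalgebras, each containing all the
series $[x,y]$ of its poset. If the multiplicative semigroups of $A$ and $B$ are
isomorphic, then $P\cong Q$.
\end{cor}

{\bf Proof.} Consider the family of semigroup ideals $M$ of $A$ which
satisfy~\eqref{eq-3} for some $\alpha,\beta\in A$. The proof of Lemma~\ref{lem-1} shows
that every $A\cap M_x$ is a member, and that every member lies in some $A\cap M_x$. The
sets $A\cap M_x$ are pairwise incomparable, since $A$ contains each $\delta_y$. So they
are exactly the maximal members of the family. Lemma~\ref{lem-2} holds for $A$ with the
same proof, and all this applies to $B$ too. A semigroup isomorphism preserves zero, so we
can conclude as in Theorem~\ref{thrm-2}. $\blacksquare$

\end{document}
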